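\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cl}{\overline}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\GL}{\on{GL}}
\newcommand{\ord}{\on{ord}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title[The lifting problem over function fields]{The lifting problem for Galois representations of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

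\begin{document}

\begin{abstract}
Merkurjev and Scavia determined the pairs $(n,k)$ such that the $n$-dimensional Galois representations of all fields, with coefficients in $k$, lift to $W_2(k)$. We show that their list is also the answer for each single function field of dimension at least $2$ over a field which is not algebraic over a finite field, for example for $\C(x,y)$. If $k$ has characteristic $p\geq5$, the base field may be arbitrary. If $p$ is odd, the same list is the answer for $\Q(t)$, and for every finitely generated field which is neither finite nor global.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lifting Galois representations}
Let $K$ be a field with absolute Galois group $\Gamma_K$, and let $k$ be a field of characteristic $p>0$. A continuous representation $\Gamma_K\to\GL_n(k)$ \emph{lifts to $W_2(k)$}, the ring of Witt vectors of length $2$, if it is the reduction of a continuous homomorphism $\Gamma_K\to\GL_n(W_2(k))$. Replacing $\GL_n$ by the group $B_n$ of upper triangular matrices gives the notion of lifting for complete flags of representations. For a given field $K$, one would like to know the pairs $(n,k)$ for which lifts always exist.

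\subsection{The question of Khare and Serre}
Khare and Serre asked whether all Galois representations lift. This is true if $n\leq2$, and if $|k|=2$ and $n\leq4$, by work of Khare \cite{Kha} and De Clercq--Florence \cite{DCF}. Merkurjev and Scavia \cite[Theorem 1.1]{MS2} proved that, for every other pair $(n,k)$ and every field $F$ of characteristic different from $p$, lifting fails over \emph{some} extension $K/F$. Their fields $K$ are fields of invariants of linear representations of finite groups. If $p$ is odd and $\mu_p\subset F$, one may take $K=F(x_1,\dots,x_p)$, by \cite{MS1}.

For a prescribed field the answer can be different. Representations of local fields lift, by B\"ockle \cite{Boc}. For odd $p$, three-dimensional representations over $\F_p$ of a global field containing $\mu_{p^2}$ lift, by Khare--Larsen \cite{KL}. Scavia \cite{Sca} recently proved that all representations of global fields lift when $p=2$. For odd $p$, he found non-liftable representations of dimension $2p[K(\mu_p):K]$ over global fields $K$ of characteristic different from $p$ with $\mu_{p^2}\not\subset K(\mu_p)$. De Clercq \cite{DC} found non-liftable representations of large dimension over iterated Laurent series fields in three or more variables, and showed that mod $p$ representations of $\C(\!(x)\!)(\!(y)\!)$ lift.

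\subsection{The main theorem}
We show that, in the theorem of Merkurjev and Scavia, the class of all extensions of $F$ may be replaced by a single function field, which can be chosen almost at will.

\begin{thm}\label{main}
Let $K/F$ be a finitely generated field extension of transcendence degree $d$, let $k$ be a field of characteristic $p>0$, and let $n\geq1$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $d\geq2$, and $F$ is not algebraic over a finite field;
\item[(ii)] $d\geq2$ and $p\geq5$;
\item[(iii)] $d\geq1$, $F$ is a global field, and $p$ is odd.
\end{enumerate}
Then the following are equivalent.
\begin{enumerate}
\item All continuous $n$-dimensional representations of $\Gamma_K$ over $k$ lift to $W_2(k)$.
\item All continuous $n$-dimensional complete flags of representations of $\Gamma_K$ over $k$ lift to $W_2(k)$.
\item Either $\on{char}(K)=p$, or $n\leq2$, or $|k|=2$ and $n\leq4$.
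\end{enumerate}
\end{thm}

Thus every failure of lifting in \cite{MS2} already occurs over $\C(x,y)$, a field of cohomological dimension $2$. For odd $p$, the theorem applies to all finitely generated fields which are neither finite nor global.

The bounds on $d$ are optimal. In (i) and (ii), this is because function fields of curves over algebraically closed fields have cohomological dimension $1$. In (iii), it follows from the theorem of Khare--Larsen.

We have not been able to remove the remaining hypotheses. The cases left open are $p=2$ for curves over global fields, and $p\in\{2,3\}$ for surfaces over infinite algebraic extensions of finite fields.

For $p\geq5$, one explicit example works over all base fields.

\begin{thm}\label{explicit}
Let $p\geq5$, let $F$ be a field of characteristic different from $p$, let $K=F(t,w)$, and let $u^p=t$. The three-dimensional representation of $\Gamma_K$ over $\F_p$ attached in \S\ref{sec-construction} to
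\[\beta=\frac{w-u}{u(w-1-u)}\in K(u)^\times\qquad(\text{with }e=0)\]
does not lift to $\Z/p^2\Z$.
\end{thm}

\subsection{Sketch of proof of the main theorem}
In Section \ref{sec-odd}, the prime $p$ is odd and $K$ is the function field of a curve over $F$. To a lift of a suitable three-dimensional representation we attach an element of $\F_p$, which is a weighted count of its ramification points. We compute this element over two completions of $F$, and we obtain $-1$ over the first and $0$ over the second. This proves case (iii). For Theorem \ref{explicit} and case (ii), we also use the residue theorem on each ramification curve. These arguments do not use the theory of negligible classes.

Case (i) takes two steps. In Section \ref{sec-rational} we find non-liftable representations over \emph{rational} function fields in several variables. For $p=2$ this builds on \cite{MS2}. In Section \ref{sec-surfaces} we show that a non-zero degree $2$ class over such a field has a non-zero pullback to any given surface (Theorem \ref{specialization}). Here we use a theorem of Graber--Starr \cite{GS} on sections of abelian schemes, and theorems of Andr\'e \cite{And} and Ambrosi \cite{Amb} on specialization of N\'eron--Severi groups.

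\subsection*{Notation}
Homomorphisms from profinite groups are continuous, and cohomology of schemes is \'etale cohomology. We write $E_{ij}$ for the matrix units, $m_{ij}$ for the entries of a matrix $m$, and $U_n$ for the unitriangular group. When a primitive $p$-th root of unity $\zeta$ is fixed in a field $L$, we identify $\mu_p$ with $\F_p$, and we write $\chi_a\colon\Gamma_L\to\F_p$ for the Kummer character of $a\in L^\times$.

\section{Preliminaries}

\subsection{The obstruction class}\label{sec-reductions}
The kernel of $\GL_n(W_2(k))\to\GL_n(k)$ is $M_n(k)$. A matrix $(g_{ij})$ acts on it as conjugation by $(g_{ij}^p)$. A homomorphism $\rho\colon\Gamma_K\to\GL_n(k)$ lifts if and only if the pullback $o(\rho)\in H^2(K,M_n(k))$ of this extension is zero.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $\rho$ does not lift, then neither does $\rho\oplus1$, nor $\rho\otimes_kk'$ for any field extension $k'/k$.
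\item Let $M$ be a $\Gamma_K$-module killed by $p$. The map $H^2(K,M)\to H^2(K',M)$ is injective if $[K':K]$ is finite and prime to $p$. It is also injective if $K=\Omega(X)$ and $K'=\Omega'(X)$, where $\Omega\subset\Omega'$ are algebraically closed and $X$ is an integral $\Omega$-variety.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the new obstruction is the image of $o(\rho)$ under a split injection of $\Gamma_K$-modules. In (2), use corestriction in the first case. In the second, spread out over an $\Omega$-variety and specialize to a general $\Omega$-point.
\end{proof}

In Theorem \ref{main}, condition (3) implies (1) and (2) by \cite[Theorem 1.1]{MS2}. Call the following pairs $(n,k)$ \emph{minimal}:
\[(3,\F_p)\text{ with $p$ odd},\qquad (3,\F_2(\theta))\text{ with }\theta\notin\F_2,\qquad (5,\F_2).\]
By Lemma \ref{basic}(1), it remains to find, when $\on{char}(K)\neq p$ and $(n,k)$ is minimal, a homomorphism $\Gamma_K\to B_n(k)$ with no lift to $\GL_n(W_2(k))$.

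We may also assume that $K/F$ is regular, with $d=2$ in (i) and (ii), and $d=1$ in (iii). In (i), enlarge $F$ inside $K$ until $d=2$. Then extend scalars to the perfect closure of $F$, which does not change $\Gamma_K$, and replace $F$ by its algebraic closure in $K$. In (ii) and (iii), larger values of $d$ fall under (i). In (ii), the case where $F$ is finite falls under (iii), so we may take $F$ infinite, algebraic over a finite field, and algebraically closed in $K$. In (iii), take for $F$ the algebraic closure in $K$ of $\Q$, or of $\F_\ell(x)$ with $x$ part of a separating transcendence basis.

\subsection{Classes vanishing at the generic point}
Let $G$ be a finite group and let $M$ be a $G$-module killed by $p$. In this subsection the ground field $\Omega$ is algebraically closed of characteristic different from $p$. The next statement combines \cite[Theorem 2.2]{MS2} and \cite[Proposition 2.1]{GM}.

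\begin{thm}\label{negligible}
Let $V$ be a faithful linear representation of $G$ over $\Omega$. A class in $H^2(G,M)$ vanishes in $H^2(\Omega(V)^G,M)$ if and only if it is negligible, that is, it vanishes under every homomorphism $\Gamma_K\to G$ with $K\supset\Omega$. The group of negligible classes is generated by the classes $\on{cor}^{G_a}_G(a\cup\chi)$, where $a\in M$ has stabilizer $G_a$ and $\chi\in H^2(G_a,\Z)=\on{Hom}(G_a,\Q/\Z)$.
\end{thm}

We also need a standard geometric counterpart.

\begin{lemma}\label{purity}
Let $V\to U$ be a $G$-torsor over a smooth integral variety. The kernel of $H^2(U,M)\to H^2(\Omega(U),M)$ is generated by the classes $\on{cor}(m\cup c_1(L))$, where $H\subset G$, $m\in M^H$, $L\in\on{Pic}(V/H)$, and $\on{cor}$ is the trace map of $V/H\to U$.
\end{lemma}

\begin{proof}
These classes vanish generically. By purity, the kernel is generated by the Gysin images of the sections of $M$ at the generic points of prime divisors $D\subset U$. Such a section is an element $m\in M^H$, where $H$ is the stabilizer of a component of the preimage of $D$. The image $D'\subset V/H$ of this component maps birationally to $D$. Hence the Gysin image of $m$ is $\on{cor}(m\cup c_1(\mathcal O(D')))$.
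\end{proof}

\subsection{Projections of degree prime to \texorpdfstring{$p$}{p}}

\begin{lemma}\label{projection}
Let $F$ be algebraically closed, or an infinite algebraic extension of a finite field. Every finitely generated regular extension $K/F$ of transcendence degree $2$ has finite degree prime to $p$ over a subfield $F(x,y)$.
\end{lemma}

\begin{proof}
A smooth projective model of $K$ has a closed point of degree $r$ prime to $p$; in the second case this follows from the Lang--Weil estimates. Blow up this point. Let $D$ be the exceptional divisor and let $H$ be the pullback of an ample divisor. For large $m$, the divisor $pmH-D$ is very ample, of self-intersection $p^2m^2H^2-r$. A general linear projection to $\PP^2$ is finite of this degree.
\end{proof}

\section{Proof of Theorem \ref{main} in cases (ii) and (iii)}\label{sec-odd}

In this section $p$ is odd, and all base fields have characteristic different from $p$. We set
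\[G=U_3(\F_p),\quad M=M_3(\F_p),\quad \sigma=I+E_{12},\quad \tau=I+E_{13},\quad \Delta=\ang{\sigma,\tau}.\]
Then $M^\Delta=\ang{I,E_{12},E_{13}}$ and $M^G=\ang{I,E_{13}}$. Define $\psi\colon M\to\F_p$ by $\psi(m)=m_{12}$ for $m\in M^\Delta$, and $\psi(m)=0$ otherwise. For $m\in M^\Delta$ and $g\in G$ we have $gmg^{-1}=m-g_{23}m_{12}E_{13}$. Thus $\psi$ is $G$-invariant, and $\psi(m)=0$ whenever $m$ commutes with an element of $G\smallsetminus\Delta$.

\begin{lemma}\label{matrices}
\begin{enumerate}
\item If $p\geq5$, the norm of $\ang{\sigma}$ is zero on $M$. For every odd $p$ and every proper subgroup $H\subset\Delta$, the norm $N_{\Delta/H}$ is zero on $M^H$.
\item Let $\tilde\sigma\in\GL_3(\Z/p^2\Z)$ lift $\sigma$, and write $\tilde\sigma^p=I+pm$. If $p\geq5$, or if $\tilde\sigma$ commutes with a lift of $\tau$, then $m_{12}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g\in\Delta$ and $a\in M$ we have
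\begin{equation}\label{norm}
\sum_{j\in\F_p}g^jag^{-j}=-\Big(\sum_{j\in\F_p}j^2\Big)(g_{12}a_{21}+g_{13}a_{31})(g-I),
\end{equation}
which is zero if $p\geq5$. If $a$ commutes with a non-trivial element of $\Delta$, then $a_{21}=a_{31}=0$. This proves (1) for $|H|=p$, and the case $H=1$ follows by transitivity of norms.

For (2), write $\tilde\sigma=(I+pa)(I+E_{12})$. Then $m$ is the sum of $E_{12}$ and of (\ref{norm}) for $g=\sigma$. If $\tilde\sigma$ commutes with $(I+pa')(I+E_{13})$, then $\sigma a'\sigma^{-1}-a'=\tau a\tau^{-1}-a$. The $(2,3)$-entry of this equation gives $a_{21}=0$.
\end{proof}

\subsection{The representations}\label{sec-construction}
We use the classical construction of Heisenberg representations from norms. Let $t\in K^\times$, let $K[u]=K[T]/(T^p-t)$, and let $\mathcal T$ be the set of $p$-th roots of $t$ in a separable closure of $K$. This set is a $\mu_p$-torsor, hence an affine line over $\F_p$. Let $P_j$ be the space of polynomial functions $\mathcal T\to\F_p$ of degree at most $j$, and put $Q_j=\on{Hom}(P_j,\mu_p)$. There are surjections of $\Gamma_K$-modules
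\[\mu_p^{\mathcal T}\longrightarrow Q_2\longrightarrow Q_1\longrightarrow Q_0=\mu_p,\]
and the last one has kernel $\mu_p^{\otimes2}$.

An element $\beta\in K[u]^\times$ has a Kummer class in $H^1(K,\mu_p^{\mathcal T})$, whose image in $H^1(K,\mu_p)$ is the class of the norm $b$ of $\beta$. Given $e\in H^1(K,\mu_p^{\otimes2})$, let
\[\rho=\rho(t,\beta,e)\colon\Gamma_K\to B_3(\F_p)\]
be the extension of $\F_p$ by $Q_1$ whose class is the sum of the images of $\beta$ and $e$.

Suppose that $\zeta\in K$, and identify $\mathcal T$ with $\F_p$. The functions $j$ and $1$ give coordinates on $Q_1$, in which
\[\rho=\begin{pmatrix}1&\chi_t&*\\0&1&\chi_b\\0&0&1\end{pmatrix}\colon\Gamma_K\to G=Q_1\rtimes\ang{\sigma}.\]
For an extension $L/K$, we have $\rho(\Gamma_L)\subset\Delta$ if and only if $b\in L^{\times p}$. If $\beta$ is a $p$-th power in $L[u]$, then $\rho|_{\Gamma_L}$ is $G$-conjugate to $\sigma^{\chi_t}\tau^e$.

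\subsection{The degree of a lift}
Let $F$ be a field containing $\zeta$, let $X$ be a regular, projective, geometrically integral curve over $F$, and let $K=F(X)$. Choose $t\in F^\times\smallsetminus F^{\times p}$, $e\in H^1(F,\F_p)$, and $w,w'\in K$ with $w$ non-constant. Put
\begin{equation}\label{beta}
\beta=\frac{w-u}{u(w'-u)},\qquad\text{so that}\qquad b=\frac{w^p-t}{t(w'^p-t)}.
\end{equation}
Then $\rho=\rho(t,\beta,e)$ is unramified on the open set $X^\circ$ where $w,w'$ are regular and $w^p-t$, $w'^p-t$ are invertible. Suppose that $\tilde\rho\colon\Gamma_K\to\GL_3(\Z/p^2\Z)$ lifts $\rho$.

Let $\nu$ be a discrete valuation on an extension of $K$, with uniformizer $\pi$ and residue characteristic different from $p$, at which $\rho$ is unramified. On an inertia group at $\nu$ we have $\tilde\rho=I+p\chi_\pi m_\nu$ for some $m_\nu\in M$, called the \emph{residue}. It is defined up to $G$-conjugacy, and it commutes with the image of the decomposition group under $\rho$. It does not change under extensions of ramification index $1$. We define
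\[\deg(\tilde\rho)=\sum_{x\in X^\circ\text{ closed}}\deg(x)\,\psi(m_x)\ \in\F_p.\]

Let $v$ be a discrete valuation of $F$ such that $p\nmid v(t)$ and the completion $F_v$ is separable over $F$. Let $D_v$ be the set of closed points $x\in X^\circ_{F_v}$ of degree prime to $p$ such that
\[|w(x)|<|u|<|w'(x)|,\qquad\text{where }|u|=|t|^{1/p}.\]

\begin{lemma}\label{support}
Let $x\in X^\circ_{F_v}$ be a closed point of degree prime to $p$. If $b(x)$ is a $p$-th power in $F_v(x)$, then $x\in D_v$. Moreover,
\[\deg(\tilde\rho)=\sum_{x\in D_v}\deg(x)\,\psi(m_x).\]
\end{lemma}

\begin{proof}
Let $\ord$ be the normalized valuation of $F_v(x)$. Then $p\nmid\ord(t)$, so no element of $F_v(x)$ has absolute value $|u|$. Let $\delta=1$ if $|w(x)|<|u|$ and $\delta=0$ otherwise, and define $\delta'$ in the same way for $w'$. Then
\[\ord(b(x))\equiv(\delta-\delta'-1)\ord(t)\pmod p.\]
As $p$ is odd, this vanishes only if $\delta=1$ and $\delta'=0$, that is, if $x\in D_v$.

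Since $F_v/F$ is separable, $\deg(\tilde\rho)$ may be computed on $X^\circ_{F_v}$. If $\psi(m_x)\neq0$, the decomposition group at $x$ maps into $\Delta$, and so $b(x)$ is a $p$-th power. The formula follows.
\end{proof}

Let $O_v$ be the valuation ring of $F_v$, with residue field $\kappa$. We call $v$ \emph{special} if:
\begin{enumerate}
\item[(S1)] $v(t)=1$, and $\kappa$ contains a primitive $p^2$-th root of unity;
\item[(S2)] there is an $F(w)$-embedding $K\to\on{Frac}O_v[[w]]$ which maps $w'$ into $-1+(t,w)$;
\item[(S3)] under this embedding, the valuation of $F_v(X)$ at each point of $D_v$ is the restriction of the $f$-adic valuation, for some monic irreducible $f\in O_v[w]$.
\end{enumerate}
In this case $D_v$ corresponds bijectively, preserving degrees, to the set of monic irreducible $f\in F_v[w]$ of degree prime to $p$ whose roots have absolute value less than $|u|$. Indeed, the $f$-adic valuation of $\on{Frac}O_v[[w]]$ has uniformizer $f$ and residue field $F_v[w]/(f)$, and $|w'|=1$ at the roots of $f$.

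Suppose that $v$ is special, and put $s=w/u$. The group $\mu_p$ acts on $O_v[u][[s]]$ and fixes its subring $O_v[[w]]$. Let $L_0\supset K$ be the field of invariants of the fraction field. The element $\beta=(1-s)/(u-w')$ is congruent to $1$ modulo $(u,s)$, so it is a $p$-th power in $L_0[u]$. After conjugation, we may therefore assume that
\begin{equation}\label{standard}
\rho|_{\Gamma_{L_0}}=\sigma^{\chi_t}\tau^e.
\end{equation}
For $x\in D_v$ we compute $m_x$ in $L_0$, with this normalization.

\begin{prop}\label{local}
Let $v$ be special. Suppose that the restriction of $e$ to $F_v$ is unramified and non-zero, or that $e=0$ and $p\geq5$. Then each $m_x$ with $x\in D_v$ commutes with $\rho(\Gamma_{L_0})$, and
\[\sum_{x\in D_v}\deg(x)\,(m_x)_{12}=-1.\]
\end{prop}

\begin{proof}
Let $F'/F_v$ be the extension cut out by $\chi_t$ and $e$, with valuation ring $O'$ and residue field $\kappa'$. The element $u$ is a uniformizer of $O'$. Put $L=\on{Frac}O'[[s]]$. By (\ref{standard}), $\rho$ identifies $\on{Gal}(L/L_0)=\on{Gal}(F'/F_v)$ with a group $\Delta_0$, which is $\Delta$ in the first case and $\ang{\sigma}$ in the second.

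By Kummer theory, $\tilde\rho|_{\Gamma_L}$ is a $\Delta_0$-invariant element $\xi\in M\otimes L^\times$. Weierstrass preparation and Hensel's lemma give
\[\xi=m_0\otimes u+\sum_Pm_P\otimes P+\xi_0,\qquad \xi_0\in M\otimes O'^\times,\]
where $P$ ranges over the irreducible distinguished polynomials in $O'[s]$. Put $S=\sum_P\deg(P)\,m_P$.

\emph{Step 1: $S_{12}$ is the sum in the statement.} The group $\Delta_0$ permutes the ideals $(P)$, compatibly with the $m_P$. An orbit with stabilizer $H\neq\Delta_0$ contributes $\deg(P)N_{\Delta_0/H}(m_P)$ to $S$, which is zero by Lemma \ref{matrices}(1). The ideal $(P)$ is stable if and only if $u^{\deg P}P(w/u)$ lies in $F_v[w]$, and then $m_P\in M^{\Delta_0}$. Irreducible polynomials over $F_v$ of degree prime to $p$ remain irreducible over $F'$. Thus the stable ideals of degree prime to $p$ correspond to the points $x\in D_v$, with $m_P=m_x$.

\emph{Step 2: $(m_0)_{12}=0$.} Let $\nu$ be the $u$-adic valuation of $L$. The element $w$ is a uniformizer for $\nu$ both in $K$ and in $L$. Hence $\rho$ is unramified at $\nu|_K$, and the residue there is $m_0$. The residue field of $\nu|_K$ lies in that of $\on{Frac}O_v[[w]]$, which is $\kappa(s^p)$. The image of $b$ in $\kappa(s^p)$ is $1-s^p$, which is not a $p$-th power. So the image under $\rho$ of the decomposition group in $\Gamma_K$ is not contained in $\Delta$. It also contains $\sigma$, because $\Delta_0$ preserves $\nu$. This image is therefore $G$, and $m_0\in M^G$.

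\emph{Step 3: $(m_0-S)_{12}=1$.} Let $\hat L$ be the completion of $L$ at $\nu$, and let $\hat L_0=\hat L^{\Delta_0}$. In $\hat L$, each $P/s^{\deg P}$ is a $p$-th power, and so $\xi$ becomes
\begin{equation}\label{xi}
(m_0-S)\otimes u+S\otimes w+\xi_0.
\end{equation}
Thus $\tilde\rho$ is trivial over the field obtained from $\hat L_0$ by adjoining $t^{1/p^2}$, $w^{1/p}$ and the maximal unramified extension of $F_v$.

The residue field of $\hat L$ is $\kappa'(\!(s)\!)$, so $\hat L$ carries a valuation of rank $2$. Its restriction to $\hat L_0$ has residue field $\kappa$, and the values of $t$ and $w$ form a basis of its value group. By (S1), the above extension of $\hat L_0$ therefore has Galois group $\Z/p^2\Z\times\Z/p\Z\times\Gamma_\kappa$. Choose a generator $\gamma$ of the first factor with $\chi_t(\gamma)=1$. Then $\rho(\gamma)=\sigma$ by (\ref{standard}), and $\tilde\rho(\gamma)^p=I+p(m_0-S)$ by (\ref{xi}). If $e\neq0$, some element of the third factor maps to $\tau$ under $\rho$, and it commutes with $\gamma$. Lemma \ref{matrices}(2) now gives $(m_0-S)_{12}=1$.
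\end{proof}

\begin{cor}\label{two-places}
Let $v_1,v_2$ be valuations of $F$ as above. Suppose that $v_1$ is special, that $e$ is unramified and non-zero over $F_{v_1}$, and that $D_{v_2}=\emptyset$. Then $\rho$ does not lift.
\end{cor}

\begin{proof}
For $x\in D_{v_1}$ we have $m_x\in M^\Delta$, so $\psi(m_x)=(m_x)_{12}$. Lemma \ref{support} and Proposition \ref{local} give $\deg(\tilde\rho)=-1$. Lemma \ref{support} for $v_2$ gives $\deg(\tilde\rho)=0$.
\end{proof}

\subsection{Curves over global fields}

\begin{proof}[Proof of Theorem \ref{main} in case (iii)]
Write $K=F(X)$, with $F$ global and $K/F$ regular. Choose $w\colon X\to\PP^1$ which is \'etale over $0$, and let $\on{Spec}R$ be the fiber over $0$. By the Chebotarev density theorem, there is a finite place $v_1\nmid p$ which splits completely in $R$ and in $F(\mu_{p^2})$. Let $v_2$ be another finite place, and choose $t\in F$ with $v_1(t)=v_2(t)=1$.

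Choose $e\in H^1(F,\mu_p^{\otimes2})$ which is unramified and non-zero at $v_1$. It exists by Kummer theory and weak approximation: take a class over $F(\zeta)$ with this behavior at one place above $v_1$ and trivial at the others, and corestrict it.

Fix a homomorphism $\iota\colon R\to F_{v_1}$ of $F$-algebras. By weak approximation in $R$, there is $w'\in K$, regular along $\on{Spec}R$, such that $|\iota(w')+1|\leq|t|$, while $|w'|\leq|t|$ at all other geometric points of $\on{Spec}R$ over $F_{v_1}$ and $F_{v_2}$.

By the implicit function theorem, the preimage in $X$ of a small disc around $w=0$ is, over a finite extension of $F_{v_i}$, a disjoint union of analytic sections. Replace $w$ by $\lambda w$, with $\lambda\in F$ sufficiently large at $v_1$ and $v_2$. Then this description holds over the closed unit disc. Moreover, along each section, $w'$ is a power series in $w$ whose non-constant coefficients have absolute value at most $|t|$.

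The section through $\iota$ gives an embedding as in (S2). On all other sections $|w'|<|u|$. Hence (S3) holds at $v_1$, and $D_{v_2}=\emptyset$. These properties persist over $F(\zeta)$, for any extensions of $v_1$ and $v_2$. Define $\beta$ by (\ref{beta}). By Corollary \ref{two-places}, $\rho(t,\beta,e)\colon\Gamma_K\to B_3(\F_p)$ does not lift, even over $K(\zeta)$.
\end{proof}

\subsection{Rational function fields}\label{sec-line}
Let $\Phi$ be a field containing $\mu_{p^2}$. Take $F=\Phi(t)$, $K=F(w)$ and $w'=w-1$. The valuation $v_1$ at $t=0$ is special. For the valuation $v_2$ at $t=\infty$ we have $|u|>1$, so $|w|<|u|$ implies $|w-1|<|u|$. Hence $D_{v_2}=\emptyset$. By Corollary \ref{two-places}, $\rho(t,\beta,e)$ does not lift if $e\in H^1(\Phi,\F_p)$ is non-zero. We now treat the case $e=0$.

\begin{proof}[Proof of Theorem \ref{explicit}]
We keep the notation just introduced, and we may take $\Phi$ algebraically closed. The group $G'=Q_2\rtimes\ang{\sigma}$ is a central extension of $G$. Its kernel has order $p$ and is generated by $c=\sigma\tau'\sigma^{-1}\tau'^{-1}$, where $\tau'$ is a lift of $\tau$. The Kummer class of $\beta$ defines a lift $\rho'\colon\Gamma_K\to G'$ of $\rho$, unramified on $X^\circ$. Since $\beta$ is a $p$-th power in $L_0[u]$, we may assume that $\rho'|_{\Gamma_{L_0}}=\sigma^{\chi_t}$.

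Suppose that $\tilde\rho$ exists. Let $y\in X^\circ$ be a closed point. Its residue field $F(y)$ is the function field of a curve over $\Phi$. The points of $D_{v_1}$ above $y$ form a set $\Sigma$ of places of $F(y)$, and $\deg(x)=\ord_x(t)$ for $x\in\Sigma$. We will show that
\begin{equation}\label{curve}
\sum_{x\in\Sigma}\ord_x(t)\,(m_x)_{12}=0.
\end{equation}
Summing over $y$ then contradicts Proposition \ref{local}.

We may assume that $\Sigma\neq\emptyset$. Let $\rho_y$ and $\rho'_y$ be the specializations of $\rho$ and $\rho'$ at $y$, let $H$ be the image of $\rho_y$, and let $m\in M^H$ be the residue at $y$. For each $x\in\Sigma$ there is $g_x\in G'$ which carries $m$ to $m_x$, and which conjugates $\rho'_y$ to $\sigma^{\chi_t}$ on a decomposition group at $x$. After conjugating $\rho'_y$ and $m$, one of the $g_x$ is trivial, so that $\sigma\in H$. Thus $H$ is $G$, $\Delta$ or $\ang{\sigma}$. If $H=G$, all terms of (\ref{curve}) are zero.

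Otherwise $b(y)$ is a $p$-th power in $F(y)$. By Lemma \ref{support} for $v_1$ and $v_2$, we have $p\mid\ord_x(t)$ at every place $x\notin\Sigma$. Hence $\sum_{x\in\Sigma}\ord_x(t)=0$ in $\F_p$. If $H=\Delta$, then $(m_x)_{12}=\psi(m)$ for all $x\in\Sigma$, and (\ref{curve}) follows.

Finally, let $H=\ang{\sigma}$. Then $\rho'_y=\sigma^{\chi_t}c^\eta$ for a character $\eta\colon\Gamma_{F(y)}\to\F_p$. The image of $g_x$ in $G$ centralizes $\sigma$, so it lies in $\ang{\sigma}\tau^{j_x}$ for some $j_x\in\F_p$. It follows that
\[(m_x)_{12}=m_{12}+j_xm_{32},\qquad\text{and}\qquad\eta=j_x\chi_t\ \text{ locally at }x.\]
It remains to prove that $\sum_{x\in\Sigma}j_x\ord_x(t)=0$. Write $\eta=\chi_f$. Since the divisor of $f$ has degree $0$, it suffices to show that $\eta$ is unramified at every $x\notin\Sigma$.

At such a place $t$ is a $p$-th power in the completion. Up to conjugacy, $\rho'_y$ sends a generator of tame inertia to the image in $Q_2$ of the vector $(\ord_x\beta(r))_{r\in\mathcal T}$. Here $\beta(r)$ is the value of $\beta$ at $u=r$. The image of this vector in $Q_1$ is zero, because $\rho_y=\sigma^{\chi_t}$.

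Distinct $r,r'\in\mathcal T$ satisfy $\ord_x(r-r')=\ord_x(r)$. So the function $r\mapsto\ord_x(w-r)$ is constant outside at most one element of $\mathcal T$, and the same holds for $w'$. Our vector is thus the sum of a constant vector and a vector with at most two non-zero entries. Constant vectors map to zero in $Q_2$, as $p\geq5$. A vector with at most two non-zero entries which maps to zero in $Q_1$ is zero modulo $p$. Hence $\eta$ is unramified at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case (ii)]
By \S\ref{sec-reductions} and Lemma \ref{projection}, we may assume that $K$ has degree prime to $p$ over a subfield $F(t,w)$. Apply Theorem \ref{explicit} and Lemma \ref{basic}(2).
\end{proof}

\section{Non-liftable representations over rational function fields}\label{sec-rational}

\begin{prop}\label{rational}
Let $(n,k)$ be a minimal pair, and let $F$ be a field of characteristic different from $p$. There are an integer $N$ and a homomorphism $\Gamma_{F(x_1,\dots,x_N)}\to B_n(k)$ whose restriction to $\cl F(x_1,\dots,x_N)$ has image a $p$-group and does not lift to $\GL_n(W_2(k))$.
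\end{prop}

\subsection{The case when \texorpdfstring{$p$}{p} is odd}
Let $e\in H^1(F(y),\mu_p^{\otimes2})$ be the corestriction of $(y-\zeta)\otimes\zeta$ from $F(\zeta)(y)$. Over $\Phi=\cl F(y)$ it is ramified at $y=\zeta$, hence non-zero. The representation $\rho(t,\beta,e)$ of \S\ref{sec-line} is defined over $F(y,t,w)$ and has the required properties.\qed

\medskip
For $p=2$, we use that the field of invariants of a linear representation of a Klein group over $F$ is rational. This holds because such a representation is diagonalizable.

\subsection{The case when \texorpdfstring{$p=2$ and $n=3$}{p=2 and n=3}}
Let $Y$ be the $\F_2$-span of $1,\theta$, and let $Z$ be the $\F_2$-span of $1,\theta,\theta^2$. Let $G\subset U_3(k)$ consist of the matrices with $g_{12},g_{23}\in Y$ and $g_{13}\in Z$. This is the group used in \cite[\S5]{MS2}. We replace it by a cover whose field of invariants is visibly rational.

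Let $A=I+YE_{12}$. The abelian normal subgroup $\{g_{12}=0\}$ of $G$ is generated as an $A$-module by $I+E_{23}$ and $I+\theta E_{23}$. This gives a surjection
\[G^\sharp=\F_2[A]^2\rtimes A\longrightarrow G.\]
The group $G^\sharp$ acts faithfully on $V=F^8$ by signed permutations. The invariants of $\F_2[A]^2$ are generated by the squares of the coordinates, which $A$ permutes. So $F(V)^{G^\sharp}$ is rational. By Theorem \ref{negligible}, it remains to show that the obstruction $\alpha\in H^2(G^\sharp,M)$, where $M=M_3(k)$, is not negligible over $\cl F$.

Let $\pi\colon M\to M_2(k)$ send $m$ to its upper left $2\times2$ block minus $m_{33}I$. This map is $A$-equivariant, and $\pi_*\on{res}_A(\alpha)$ is the obstruction to lifting the Klein subgroup $A\subset\GL_2(k)$. It is non-zero by \cite[Lemma 5.1]{MS2}. The next lemma therefore finishes this case.

\begin{lemma}
The map $\pi_*\on{res}_A$ kills all negligible classes in $H^2(G^\sharp,M)$.
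\end{lemma}

\begin{proof}
Replacing $\theta$ by $\theta^2$, we may let $G$ act on $M$ by ordinary conjugation. Consider a generator as in Theorem \ref{negligible}. It is given by an orbit $\mathcal O\subset M$ together with characters $\chi_a$ of the stabilizers $G^\sharp_a$, for $a\in\mathcal O$, which are conjugate to one another. By the double coset formula, its image is
\[\sum_{a\in A\backslash\mathcal O}\on{cor}^{A_a}_A\big(\pi(a)\cup\chi_a|_{A_a}\big).\]
A term with $A_a=1$ is zero. If $|A_a|=2$, then $\pi(a)$ commutes with $E_{12}$ and so is $A$-invariant. As $\chi_a|_{A_a}$ extends to $A$, this term is zero by the projection formula.

It remains to sum $\pi(a)\cup\chi_a|_A$ over $a\in\mathcal O\cap M^A$. Recall that a polynomial function of degree less than $r$ on an $r$-dimensional $\F_2$-vector space has sum zero.

Suppose first that $a\in M^A$ does not commute with $E_{13}$. Its conjugates $a_z$ by $I+zE_{13}$, for $z\in Z$, are distinct and lie in $M^A$. Choose lifts $\tilde z\in\F_2[A]^2$ of these matrices, additively in $z$. For $g\in A$ we have
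\[\pi(a_z)=\pi(a)+za_{32}E_{12},\qquad\chi_{a_z}(g)=\chi_a(g)+\chi_a((g-1)\tilde z).\]
So the term of $a_z$ has degree at most $2$ in $z$, and the sum over $z$ is zero if $\dim Z=3$. Otherwise $Y=Z=\F_4$. Then, for $g\neq1$, each $I+zE_{13}$ has a lift in $(g-1)\F_2[A]^2$. The second formula holds for any lift, and $(g-1)^2=0$, so $\chi_{a_z}(g)=\chi_a(g)$. The degree is now at most $1$, and the sum is again zero.

Suppose next that $a\in M^A$ commutes with $E_{13}$. Then $a\in\ang{I,E_{12},E_{13}}$ and $\pi(a)=a_{12}E_{12}$, so we may assume that $a_{12}\neq0$. The conjugates $a_y$ of $a$ by $I+yE_{23}$, for $y\in Y$, are distinct and of the same form, and $\pi(a_y)=\pi(a)$. With additive lifts $\tilde y$, we have $\chi_{a_y}(g)=\chi_a(g)+\chi_a((g-1)\tilde y)$. This has degree at most $1$ in $y$, so the sum over $y$ is zero.
\end{proof}

\subsection{The case when \texorpdfstring{$k=\F_2$ and $n=5$}{k=F2 and n=5}}
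Let $P_0\subset\GL_5(\F_2)$ be the unipotent radical of the standard parabolic subgroup of type $(2,1,2)$. Let $A$ be generated by the permutation matrices of $(12)$ and $(45)$. Then $P=P_0\rtimes A$ is a Sylow $2$-subgroup, hence conjugate to $B_5(\F_2)$. By \cite[Theorem 1.1]{MS2} and a corestriction argument, the obstruction class of $P$ is not negligible over $\cl F$. By Theorem \ref{negligible}, it suffices to prove the following lemma. The equations in its proof are close to those used for fourfold Massey products in \cite{GMT}.

\begin{lemma}
There is a faithful representation $V$ of $P$ over $F$ such that $F(V)^P$ is rational over $F$.
\end{lemma}

\begin{proof}
Take $12$ coordinates $b_i,c_j,r_{ij},r'_{ij}$, with $i\in\{1,2\}$ and $j\in\{4,5\}$. The group $A$ permutes the indices. An element $g\in P_0$ multiplies $b_i$ by $(-1)^{g_{i3}}$ and $c_j$ by $(-1)^{g_{3j}}$. The entries $g_{i3},g_{3j},g_{ij}$ define a homomorphism from $P_0$ to the dihedral group $U_3(\F_2)$. Through it, $P_0$ acts on $r_{ij},r'_{ij}$: the matrix $I+E_{i3}$ exchanges them, and $I+E_{3j}$ changes the sign of $r'_{ij}$. This is a faithful representation $V$ of $P$.

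The functions
\[x_{ij}=(r_{ij}^2-r_{ij}'^2)/b_i,\qquad y_{ij}=2r_{ij}r'_{ij}/c_j,\qquad z_{ij}=r_{ij}^2+r_{ij}'^2\]
are $P_0$-invariant. Let $K_0$ be the field which they generate over $F$. They satisfy
\[z_{ij}^2=b_i^2x_{ij}^2+c_j^2y_{ij}^2.\]
These are four linear equations in the four unknowns $b_i^2,c_j^2$. Their determinant is
\[\pm\big((x_{14}x_{25}y_{15}y_{24})^2-(x_{15}x_{24}y_{14}y_{25})^2\big),\]
which is non-zero because $x_{ij}/y_{ij}=(c_j/2b_i)(r_{ij}/r'_{ij}-r'_{ij}/r_{ij})$. So $b_i^2,c_j^2\in K_0$. As $2r_{ij}^2=z_{ij}+b_ix_{ij}$ and $r'_{ij}=c_jy_{ij}/2r_{ij}$, we get $[F(V):K_0]\leq2^8=|P_0|$. Hence $F(V)^{P_0}=K_0$. The $12$ generators of $K_0$ are algebraically independent and are permuted by the Klein group $A$. Thus $F(V)^P=K_0^A$ is rational.
\end{proof}

\section{Proof of Theorem \ref{main} in case (i)}\label{sec-surfaces}

In this section $G$ is a finite group, $M$ is a countable $G$-module killed by $p$, and $\alpha\in H^2(G,M)$. We also write $\alpha$ for its pullback to the base of any $G$-torsor. All base fields have characteristic different from $p$.

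\begin{thm}\label{specialization}
Let $F$ be a field which is not algebraic over a finite field. Suppose that there is a homomorphism $\Gamma_{F(x_1,\dots,x_N)}\to G$ whose restriction to $\cl F(x_1,\dots,x_N)$ has image a $p$-group and does not kill $\alpha$. Then, for every finitely generated regular extension $K/F$ of transcendence degree $2$, there is a homomorphism $\Gamma_K\to G$ under which $\alpha$ is non-zero in $H^2(K\cl F,M)$.
\end{thm}

Case (i) of Theorem \ref{main} follows from this theorem, Proposition \ref{rational} and \S\ref{sec-reductions}: take for $G$ the image in $B_n(k)$, and $M=M_n(k)$.

\subsection{Restriction to a quadric cone}
We use the following case of the theorem of Graber and Starr \cite{GS} on line-pairs, which holds in every characteristic. The degeneration of a conic to two lines below is also their idea.

\begin{thm}[Graber--Starr]\label{graber-starr}
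Let $\Omega$ be an uncountable algebraically closed field, let $B\subset\PP^r_\Omega$ be a dense open subset with $r\geq2$, and let $J\to B$ be an abelian scheme. For a very general pair of incident lines $\ell_1,\ell_2$, the restriction map $J(B)\to J((\ell_1\cup\ell_2)\cap B)$ is bijective.
\end{thm}

\begin{prop}\label{cone}
Let $\Omega$ be uncountable and algebraically closed, let $U\subset\A^N_\Omega$ be a dense open subset, and let $V\to U$ be a $G$-torsor whose monodromy group is a $p$-group. Suppose that $\alpha\neq0$ in $H^2(\Omega(U),M)$. Then there are an algebraically closed field $\Omega'\supset\Omega$ and a point of $U(\Omega'(x,y))$ at which $\alpha$ is non-zero.
\end{prop}

\begin{proof}
We may assume that $N\geq3$, that $V$ is connected, and that $G$ is a $p$-group. Fix a general point $o\in U(\Omega)$. The lines through $o$ form a $\PP^{N-1}$. For a dense open $B\subset\A^{N-1}\subset\PP^{N-1}$, let $q\colon\cU\to B$ be the family of their intersections with $U$. The map $\cU\to U$ is birational, and $o$ defines a section of $q$.

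By Bertini's theorem, after shrinking $B$, the fibers of $q$ have geometrically connected preimages in $V$, and $\cU$ is the complement in a $\PP^1$-bundle of a divisor \'etale over $B$. Our covers are tame. So for each $H\subset G$, the scheme $\cU\times_UV/H$ is open in a smooth projective curve $Y_H\to B$ with geometrically connected fibers and a section. Its Picard scheme is $\Z\times J_H$, where $J_H$ is an abelian scheme.

The sheaves $R^iq_*M$ commute with base change, and they vanish for $i\geq2$. The sheaf $\cH=R^1q_*M$ corresponds to a countable discrete $\pi_1(B)$-module. For a Noetherian $B$-scheme $T$, the Leray spectral sequence gives an exact sequence
\[H^2(T,M^G)\xrightarrow{q^*}H^2(\cU_T,M)\xrightarrow{\ \lambda\ }H^1(T,\cH).\]
We note two facts.
\begin{enumerate}
\item[(a)] If $T$ is normal and integral, a class in $H^1(T,\cH)$ which vanishes at the generic point is zero.
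\item[(b)] For a very general line $\ell$, the map $H^1(B,\cH)\to H^1(\ell\cap B,\cH)$ is injective.
\end{enumerate}
For (a), the Galois group of the function field surjects onto $\pi_1(T)$. For (b), there are only countably many $1$-cocycles of $\pi_1(B)$ in $\cH$. Each factors through a finite quotient, and by Bertini's theorem $\pi_1(\ell\cap B)$ surjects onto all these quotients.

Choose $C_0=(\ell_1\cup\ell_2)\cap B$ very general, so that (b) holds for $\ell_1$ and Theorem \ref{graber-starr} holds for all $J_H$. In the affine plane containing $C_0$, take coordinates in which the two lines are given by $z_1z_2=0$. Let $\Omega'$ be an algebraic closure of $\Omega(\!(\epsilon)\!)$, and let $C\subset B_{\Omega'}$ be the curve $z_1z_2=\epsilon$ in this plane. The surface $\cU_C$ is rational over $\Omega'$. We claim that $\alpha$ is non-zero at its generic point.

Suppose not. By Lemma \ref{purity}, we have $\alpha=\sum_i\on{cor}(m_i\cup c_1(L_i))$ on $\cU_C$, for some line bundles $L_i$ on $Y_{H_i}\times_BC$. This relation descends to a finite extension of $\Omega(\!(\epsilon)\!)$, with valuation ring $O$. Let $T\subset B_O$ be defined by the same equations as $C$. It is normal, with special fiber $C_0$, and it has at worst one singular point, of type $A_r$.

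Every rational section of $J_H$ over $T$ is regular. Indeed, it extends to the minimal resolution of $T$ by Weil's extension theorem, and it is constant on the exceptional chain of rational curves. Hence, up to line bundles from the base, the $L_i$ extend to $Y_{H_i}\times_BT$. By (a), $\lambda$ kills $\alpha-\sum_i\on{cor}(m_i\cup c_1(L_i))$ over $T$, and hence over $C_0$.

By Theorem \ref{graber-starr}, there are line bundles $L'_i$ on $Y_{H_i}$ which agree with $L_i$ over $C_0$, up to line bundles from $C_0$. Put
\[\alpha'=\alpha-\sum_i\on{cor}(m_i\cup c_1(L'_i))\in H^2(\cU,M).\]
Then $\lambda(\alpha')$ vanishes at the generic point of $\ell_1$, so it is zero by (a) and (b). Thus $\alpha'=q^*\gamma$ for some $\gamma\in H^2(B,M^G)$.

Restrict this equation to the generic point of the section $o$. There the torsor and the line bundles are trivial, so $\gamma$ maps to zero in $H^2(\Omega(B),M)$, where $M$ is now constant. Since $M^G$ is a direct summand of the $\F_p$-vector space $M$, the class $\gamma$ vanishes over $\Omega(B)$. So $\alpha'$, and therefore $\alpha$, vanishes over $\Omega(\cU)=\Omega(U)$, a contradiction.
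\end{proof}

\subsection{Specialization to the base field}
The following theorem is due to Andr\'e \cite{And} in characteristic $0$ and to Ambrosi in positive characteristic; see \cite[\S\S1.3--1.4]{Amb}.

\begin{thm}[Andr\'e, Ambrosi]\label{andre}
Let $S$ be a smooth geometrically connected variety over a finitely generated field, with generic point $\eta$, and let $Y\to S$ be smooth and projective. Let $s\in S$ be a closed point such that the image of $\pi_1(s)$ in $\GL(H^2(Y_{\cl\eta},\Q_p(1)))$ is open in that of $\pi_1(S)$. Then the specialization map $\on{NS}(Y_{\cl\eta})\otimes\Q\to\on{NS}(Y_{\cl s})\otimes\Q$ is bijective.
\end{thm}

The cokernel of the integral specialization map has no $p$-torsion \cite[Proposition 3.6]{MP}. So, for such $s$, every class $c_1(L)\in H^2(Y_{\cl s},\mu_p)$ comes from a line bundle on $Y_{\cl\eta}$.

\begin{proof}[Proof of Theorem \ref{specialization}]
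By descent and Lemma \ref{basic}(2), we may assume that $F$ is infinite and finitely generated, hence Hilbertian. The given homomorphism comes from a $G$-torsor $V\to U$, with $U\subset\A^N_F$ open. Write $K=F(X)$, with $X$ a smooth affine surface.

By Proposition \ref{cone} and Lemmas \ref{projection} and \ref{basic}(2), there are an algebraically closed field $\Omega\supset F$ and a point of $U(\Omega(X))$ at which $\alpha\neq0$. Write this point as $(f_1/f_0,\dots,f_N/f_0)$, with $f_i\in\Lambda\otimes_F\Omega$ for a finite-dimensional subspace $\Lambda\subset F[X]$. Let $S$ be the affine space $\Lambda^{N+1}$, with generic point $\eta$, and let $s_0=(f_i)\in S(\Omega)$. Let $\cX\subset X\times S$ be the open set where the universal $f_0$ is invertible and the universal map takes values in $U$.

The class $\alpha$ is non-zero at the generic point of $\cX_{\cl\eta}$. To see this, enlarge $\Omega$ and choose a point of $S(\Omega[[\epsilon]])$ which reduces to $s_0$ and whose generic point maps to $\eta$. If $\alpha$ vanished over $\cl\eta$ at the generic point, it would vanish in the function field of $X_O$, where $O$ is the valuation ring of a finite extension of $\Omega(\!(\epsilon)\!)$. This function field has a discrete valuation with residue field $\Omega(X)$. Inflation from the residue field to the completion is injective, so $\alpha$ would vanish over $\Omega(X)$, contrary to the choice of $s_0$.

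For $H\subset G$, put $\cV_H=\cX\times_UV/H$. Apply generic base change to the constant sheaf $\F_p$ on $\cV_1$, and then the Hochschild--Serre spectral sequence. After shrinking $S$, we obtain specialization isomorphisms
\[H^2(\cX_{\cl s},M)\cong H^2(\cX_{\cl\eta},M),\qquad H^2(\cV_{H,\cl s},\mu_p)\cong H^2(\cV_{H,\cl\eta},\mu_p)\]
for all $s\in S$, compatible with cup products and traces. We may also assume that all fibers $\cX_s$ are non-empty.

The surfaces $\cV_{H,\cl\eta}$ have smooth projective compactifications. After shrinking $S$ again, these spread out to smooth projective families $Y_H\to S'$. Here $S'\to S$ is finite and surjective, and $S'$ is smooth and geometrically connected over a finite extension of $F$.

Induce the representation $\bigoplus_HH^2(Y_{H,\cl\eta},\Q_p(1))$ from $\Gamma_{F(S')}$ to $\Gamma_{F(S)}$. By Serre's form of Hilbert's irreducibility theorem for $p$-adic representations \cite[\S10.6]{Ser}, there is $s\in S(F)$ at which the induced representation is unramified and whose decomposition group has full image. A point of $S'$ above $s$ then satisfies the hypothesis of Theorem \ref{andre} for every $Y_H$.

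Suppose that $\alpha$ vanished at the generic point of $\cX_{\cl s}$. By Lemma \ref{purity}, it would be a sum of classes $\on{cor}(m\cup c_1(L))$. Each $L$ extends to a fiber of some $Y_H$, so $c_1(L)$ comes from a line bundle on $\cV_{H,\cl\eta}$. Then $\alpha$ would be a sum of the same form on $\cX_{\cl\eta}$, and so it would vanish at its generic point. We have seen that this is not the case. The $G$-torsor on $\cX_s\subset X$ therefore gives the required homomorphism $\Gamma_K\to G$.
\end{proof}

\end{document}
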